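\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\title{Exact and minimax optimal two-sample tests\\ for current status data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\osc{\mathop{\rm osc}\nolimits}
\def\var{\mathop{\rm var}\nolimits}
\def\eop{\hfill\mbox{$\Box$}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\noindent ABSTRACT. We determine how small a difference between two distribution
functions can be detected from current status data, when nothing is assumed about
these functions. For sample sizes $m\le n$, the minimax separation rate in Hellinger
distance, taken over the common part of the two observation distributions, is
$\max\{m^{-2/5},m^{-1/3}n^{-1/18}\}$. It is $n^{-7/18}$ for equal sample sizes, and
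it coincides with the one-sample rate only if $n$ is at least of order $m^{6/5}$. The
rate is attained by an explicit permutation test, which keeps its level at every sample
size, however different the two observation distributions are. The same rate holds
for interval censoring with several separated inspections. If the distance is also
measured where the observation distributions do not overlap, the rate for equal sample
sizes deteriorates to $n^{-1/3}$, up to a logarithmic factor, and this rate is attained
by the likelihood ratio test.

\vspace{5mm}

\section{Introduction}
\label{intro}
The classical two-sample tests for interval censored data are the permutation tests of
Peto and Peto (1972). Their justification requires that both groups are inspected
according to the same law. So does the normal calibration of the simple tests for
current status data in Andersen and R{\o}nn (1995) and Sun (2006), which moreover
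compare just one functional of the two distributions.

Groeneboom (2012) proposed likelihood ratio (LR) type tests that allow different
observation distributions and are directed against all alternatives. For a smoothed LR
statistic he proved that a bootstrap gives the right level asymptotically, if the hidden
distribution function and both observation densities are twice differentiable. He
studied the power by simulation. He also reported a question of a referee: could a
permutation test remain valid under unequal observation distributions, as it does
asymptotically for right censoring (Neuhaus, 1993)? Related asymptotic tests for the
equality of smooth monotone functions were given by Durot et al.\ (2013).

We address the problem behind this work: how powerful can a fully nonparametric test be,
and can that power be had with a guaranteed level?

The model is as follows. There are two independent samples, of sizes $2\le m\le n$, and
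$N=m+n$. A subject in sample $j$ has a hidden variable $X$ with distribution function
$F_j$ and an independent observation time $T$ with distribution $G_j$. We observe $T$
and $\Delta=1_{\{X\le T\}}$. The four distributions are unknown and arbitrary; in
particular they may have atoms. A test has level $\alpha\in(0,1)$ if it rejects with
probability at most $\alpha$ whenever $F_1=F_2$.

Let $\phi(p)=\arcsin\sqrt p$, and let $\mu=G_1\wedge G_2$ be the measure whose density
is the minimum of the densities of $G_1$ and $G_2$. We measure the size of an
alternative by
\begin{equation}
\label{rho}
\rho^2=\int\bigl\{\phi(F_1(t))-\phi(F_2(t))\bigr\}^2\,d\mu(t).
\end{equation}
If $G_1=G_2$, then $\rho$ is within constant factors of the Hellinger distance between
the laws of $(T,\Delta)$ in the two samples. The integrand is at least $(F_1-F_2)^2$,
and it is of the same order as $(F_1-F_2)^2/\{F(1-F)\}$ with $F=(F_1+F_2)/2$. So $\rho$
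is also the local form of the distance behind the LR statistics, see section 6 of
Groeneboom (2012).

Our main result is that the smallest value of $\rho$ that can be detected uniformly is
of exact order
\begin{equation}
\label{rate}
\rho_{m,n}=\max\bigl\{m^{-2/5},\;m^{-1/3}n^{-1/18}\bigr\},
\end{equation}
and that this rate is attained by a permutation test which has level $\alpha$ for all
$m,n,G_1$ and $G_2$. For $m=n$ the rate is $n^{-7/18}$. This is faster than the rate
$n^{-1/3}$ at which $F_j$ can be estimated. It is slower than the rate $n^{-2/5}$ for
Lipschitz alternatives (Ingster, 1993). It is also different from $n^{-3/8}$, which is
what the formula of Lepski and Spokoiny (1999) gives at the Besov indices of bounded
variation. We do not know of an earlier occurrence of (\ref{rate}), or of an earlier
minimax rate for this testing problem.

The exponent has the following informal explanation. Suppose that $F_2$ has jumps of
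height $n^{-1/3}$, about $n^{-1/3}$ apart. Such jumps are just too small to be located
from the data. Let $F_1$ be obtained by moving each jump over a distance $w$, to the
left or to the right. Then $\rho^2\asymp wn^{-1/3}$. A test has to search all $1/w$
cells of width $w$, and so needs $n\rho^2$ to be at least of order $w^{-1/2}$. This gives
$w=n^{-4/9}$ and $\rho=n^{-7/18}$. To attain this rate a test has to exploit the fact
that larger jumps \emph{can} be located.

Several ingredients come from earlier work. Hore et al.\ (2025) showed that, under
stochastic monotonicity, swapping responses within ordered pairs gives valid tests of
conditional independence. We use their idea for the level. Their statistics are additive
over pairs, and they study the power for pairs and weights that are chosen from a known
or estimated alternative. To go below the estimation rate we need a quadratic statistic.
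Its self-normalized form resembles that of Chan et al.\ (2014), and the combination of
resolution levels is in the spirit of Spokoiny (1996). For directly observed samples and
the $L_1$ distance between densities, it is known that two-sample testing can be harder
than one-sample testing (Chan et al., 2014; Bhattacharya and Valiant, 2015; Diakonikolas
et al., 2015). In that setting Diakonikolas and Kane (2016) use part of a sample to
refine the cells, as we do here by a different rule.

The test is defined in section \ref{section:test}, and its optimality is the subject of
section \ref{section:minimax}. In section \ref{section:LR} we compare it with the LR
test. All proofs are in the appendix.

\section{A permutation test, based on ordered pairs}
\label{section:test}
The test uses the following numbers, which depend only on the sample sizes:
\begin{equation}
\label{constants}
\tau=m\rho_{m,n}^2=\max\bigl\{m^{1/5},m^{1/3}n^{-1/9}\bigr\},\qquad
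r=\Bigl\lfloor\frac nm\Bigr\rfloor,\qquad
\ell_0=\frac m{\tau^2},\qquad
J=\Bigl\lceil\frac m{r\tau^4}\Bigr\rceil .
\end{equation}

\medskip\noindent{\it Frames.}
Order the $N$ observations by their observation times, breaking ties at random, and label
each with the number of its sample. Going from left to right, look for the labels
$$
1,\;2,\;2,\;1,\;\underbrace{2,\dots,2}_{r}
$$
in this order, skipping every observation that does not have the label wanted next. The
$4+r$ observations so found form a \emph{frame}. Then start on the next frame, and discard
an unfinished frame at the end. This gives frames $q=1,\dots,Q$, where $Q\le m/2$. If
$\Delta_{q1},\dots,\Delta_{q4}$ are the first four indicators of frame $q$, we put
$$
A_q=\Delta_{q1}-\Delta_{q2},\qquad B_q=\Delta_{q3}-\Delta_{q4}.
$$
Both are an earlier minus a later indicator, so neither has a positive mean under the
null hypothesis. Positive values of $A_q$ point to $F_1>F_2$, and positive values of $B_q$
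to $F_2>F_1$. The last $r$ indicators of a frame are called its \emph{pilots}.

\medskip\noindent{\it Selection of intervals.}
A \emph{dyadic interval} of length $|I|=\ell\in\{1,2,4,\dots\}$ is a set of integers
$I=\{k\ell+1,\dots,(k+1)\ell\}$, $k\ge0$. We write $3I$ and $7I$ for the intervals of
$3\ell$ and $7\ell$ integers with the same center. Let $I^-$ and $I^+$ be the sets of $J\ell$
integers immediately to the left and to the right of $7I$. If both lie in $\{1,\dots,Q\}$, let
$\bar\Delta_I^-$ and $\bar\Delta_I^+$ be the averages of the pilots of the frames in $I^-$
and $I^+$. A dyadic interval $I\subset\{1,\dots,Q\}$ is \emph{selected} if $|I|\ge\ell_0$,
or if $I^-\cup I^+\not\subset\{1,\dots,Q\}$, or if
\begin{equation}
\label{selection}
\phi\bigl(\bar\Delta_I^+\bigr)-\phi\bigl(\bar\Delta_I^-\bigr)\ge\tau/|I| .
\end{equation}
So short intervals are used only near the ends and near places where $F_2$ seems to rise
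quickly. Let ${\cal I}$ be the set of selected intervals.

\medskip\noindent{\it The statistic.}
For a sequence $x=(x_q)$ with values in $\{-1,0,1\}$, define
$$
\Psi_I(x)=\frac{\bigl(\sum_{q\in I}x_q\bigr)_+^2}{\sum_{q\in I}x_q^2}-\frac12 ,
$$
where $\Psi_I(x)=0$ if the denominator vanishes. This is a centered one-sided McNemar
statistic. The test statistic is
\begin{equation}
\label{statistic}
S=\sum_{I\in{\cal I}}\omega_{|I|}\bigl\{\Psi_I(A)+\Psi_I(B)\bigr\},\qquad
\omega_\ell=\frac1\tau+\frac{\sqrt{\ell/m}}{\log^2(m/\ell)}\,.
\end{equation}
Interchange the two indicators of each of the $2Q$ pairs with probability $1/2$,
independently. This multiplies the $A_q$ and $B_q$ by independent random signs. Let $S^*$
be the resulting value of (\ref{statistic}), and let $\P^*$ refer to this randomization,
given the data. We reject if
$$
\hat p=\P^*\{S^*\ge S\}\le\alpha .
$$

\begin{theorem}
\label{th:level}
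If $F_1=F_2$, then $\P\{\hat p\le\alpha\}\le\alpha$ for all $m,n,G_1$ and $G_2$. This also
holds conditionally on the observation times.
\end{theorem}

\begin{theorem}
\label{th:power}
There is an absolute constant $C$ such that, for all $2\le m\le n$, all $\alpha\in(0,1)$
and all $F_1,F_2,G_1,G_2$ with $\rho>0$,
$$
\P\{\hat p>\alpha\}\le\frac C{\sqrt\alpha}\,\frac{\rho_{m,n}^2}{\rho^2}\,.
$$
\end{theorem}

Theorem \ref{th:power} only needs the first term of the weight $\omega_\ell$. The second
term lets the same test detect smaller differences if these do not change sign often.

\begin{theorem}
\label{th:adapt}
Fix $\alpha$ and let $m\to\infty$, where all other quantities may depend on $m$. Let
$H_1,\dots,H_k$ be disjoint intervals with $\mu(H_i)\ge h$, where $h\tau^2\to\infty$. Suppose
that, for some $\delta_i\ge0$, either $F_1-F_2\ge\delta_i$ on $H_i$ or $F_2-F_1\ge\delta_i$
on $H_i$. If
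$$
\frac{mh^{3/2}}{\log^2(2/h)}\sum_{i=1}^k\delta_i^2\to\infty ,
$$
then $\P\{\hat p\le\alpha\}\to1$.
\end{theorem}

\begin{remark}
{\rm For $k=1$ and fixed $h$ the condition is $\delta_1\sqrt m\to\infty$. So the test has the
parametric rate against a difference of constant sign on a fixed interval, whatever
happens elsewhere. This includes crossing alternatives.}
\end{remark}

\section{The minimax separation rate}
\label{section:minimax}
The rate in Theorem \ref{th:power} cannot be improved, even if the observation distributions
are equal and known.

\begin{theorem}
\label{th:lower}
Let $G_1=G_2$ be uniform on $[0,1]$ and let $\varepsilon>0$. There are $c>0$ and $m_0$,
depending only on $\varepsilon$, with the following property. If $n\ge m\ge m_0$, every test
of level $\alpha$ has power at most $\alpha+\varepsilon$ at some pair $(F_1,F_2)$ with
$$
\rho^2\ge\int_0^1\{F_1(t)-F_2(t)\}^2\,dt\ge c\,\rho_{m,n}^2 .
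$$
\end{theorem}

\begin{remark}
{\rm By Theorems \ref{th:level}, \ref{th:power} and \ref{th:lower}, $\rho_{m,n}$ is the
minimax separation rate, both for $\rho$ and for the $L_2(\mu)$ distance. Allowing unequal and
unknown observation distributions does not change it.

For uniform observation times, $m^{-2/5}$ is the rate if $F_2$ is known. Indeed, one can then
simulate the second sample, and the proof of the lower bound $m^{-2/5}$ uses a single $F_2$.
So a control group is as good as a known $F_2$ precisely when its size is at least of order
$m^{6/5}$.}
\end{remark}

\begin{remark}
{\rm The proof uses step functions. After convolution with a sufficiently narrow kernel it
applies to infinitely differentiable $F_j$ as well. What matters is that no uniform bound on
their densities is given.}
\end{remark}

Suppose next that each subject has a random set of at least one and at most $K$ inspection
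times, independent of $X$, and that these times and the status at each of them are recorded.
The law of this set may differ between the samples. Choose one inspection of each subject
uniformly at random, and let $G_j$ be the distribution of its time in sample $j$. This gives
current status data, so Theorems \ref{th:level} to \ref{th:adapt} apply as they stand. For
separated inspections the discarded information does not improve the rate.

\begin{theorem}
\label{th:interval}
Suppose that the set of inspection times has the same fixed law in both samples, that
$G_1=G_2$ is continuous, and that the inspection times of a subject are at least a fixed
positive distance apart. Let $\varepsilon>0$. There are $c>0$ and $m_0$ such that, for
$n\ge m\ge m_0$, every test of level $\alpha$ based on all inspections has power at most
$\alpha+\varepsilon$ at some pair with $\rho\ge c\rho_{m,n}$.
\end{theorem}

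\section{Comparison with the original LR test}
\label{section:LR}
In this section $m=n$. Let ${\cal L}_j(F)$ be the sum of
$\Delta\log F(T)+(1-\Delta)\log\{1-F(T)\}$ over sample $j$. The unsmoothed LR statistic of
Groeneboom (2012) is
$$
\Lambda_N=\sup_F{\cal L}_1(F)+\sup_F{\cal L}_2(F)-\sup_F\{{\cal L}_1(F)+{\cal L}_2(F)\}.
$$
It can detect a difference even if $G_1$ and $G_2$ are mutually singular, because a value
$F_1(s)$ may exceed a value $F_2(t)$ with $s<t$. The distance to the null hypothesis that takes
this into account is given by
$$
d^2=\inf_F\frac12\sum_{j=1}^2\int\bigl\{\phi(F_j(t))-\phi(F(t))\bigr\}^2\,dG_j(t).
$$
We always have $d^2\ge\rho^2/4$. If $G_1\le\kappa G_2$ as measures, with $\kappa\ge1$, the choice
$F=F_2$ gives $d^2\le\kappa\rho^2/2$. So under a bounded density ratio the minimax rate for $d$
is also $N^{-7/18}$. Without such a condition the rate is slower.

\begin{theorem}
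\label{th:LR}
Let $m=n$ and $\alpha,\varepsilon\in(0,1)$. There are positive constants $C_1,C_2,c_1,c_2$,
depending only on $\alpha$ and $\varepsilon$, for which the following holds.
\begin{enumerate}
\item[(i)] For all $G_1$ and $G_2$, the test that rejects if $\Lambda_N>C_1N^{1/3}$ has level
$\alpha$, and it has power at least $1-\varepsilon$ whenever $d\ge C_2N^{-1/3}$.
\item[(ii)] For every large $N$ there are $G_1$ and $G_2$ on $[0,1]$, with densities bounded by
$2$, for which every test of level $\alpha$ has power at most $\alpha+\varepsilon$ at some pair
with $d\ge c_1N^{-1/3}(\log N)^{-5/3}$.
\item[(iii)] Let $G_1=G_2$ be uniform on $[0,1]$. If the LR test is used with non-random
critical values that give it level $\alpha$, its power tends to zero along a sequence of pairs
with $\rho\ge c_2N^{-1/3}$.
\end{enumerate}
\end{theorem}

So the LR test is minimax up to a logarithmic factor over all observation distributions.
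When these overlap, the LR test with a non-random critical value misses the optimal rate by the
factor $N^{1/18}$. Part (i) is a standard consequence of entropy bounds. Part (ii) adapts the
moment matching argument that Juditsky and Nemirovski (2002) used for tests of positivity and
monotonicity in white noise.

\section{Concluding remarks}
\label{section:conclusion}
A permutation test for current status data can be valid under arbitrary unequal observation
distributions, at every sample size, and have the optimal separation rate. For this we have
restricted the permutations to swaps within ordered pairs. We make no claim about
permutations of the whole pooled sample.

The optimality concerns rates. The test skips observations, its constants have not been
optimized, and we have not studied its power in small samples. We also leave open the
logarithmic factor between parts (i) and (ii) of Theorem \ref{th:LR}, and the separation rates of
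the LR tests with bootstrap critical values, to which part (iii) does not apply.

\section{Appendix}
\label{section:appendix}
Below, $c$ and $C$ are positive absolute constants which may change from line to line, and
$\asymp$ means equality up to such constants. Sums over $\ell$ run over the powers of two up to
$m/2$. Since $\tau\ge m^{1/5}$, we have $\sum_\ell\omega_\ell\le C$.

\medskip\noindent{\bf Proof of Theorem \ref{th:level}.}
Condition on the observation times, their order, the pilots, and all $|A_q|$ and $|B_q|$. This
fixes ${\cal I}$, the denominators of the $\Psi_I$, and the law of $S^*$. The signs of the
nonzero $A_q$ and $B_q$ are conditionally independent. If the earlier and the later indicator of
a pair have means $p$ and $p'$, then $p\le p'$ under the null hypothesis. So the sign of the pair
is positive with probability
$$
\frac{p(1-p')}{p(1-p')+p'(1-p)}\le\frac12 .
$$
As $S$ is nondecreasing in each sign, it is stochastically smaller than $S^*$. The function
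$\pi(s)=\P^*\{S^*\ge s\}$ is nonincreasing. Hence the conditional probability of
$\pi(S)\le\alpha$ is at most $\P^*\{\pi(S^*)\le\alpha\}\le\alpha$.\eop

For Theorems \ref{th:power} and \ref{th:adapt} we may assume that $G_1$ and $G_2$ have densities
on $(0,1)$, and that $F_1$ and $F_2$ are nondecreasing functions from $(0,1)$ to $[0,1]$. To see
this, let $G=(G_1+G_2)/2$ and $T'=G(T-)+U\{G(T)-G(T-)\}$, where $U$ is a uniform variable that
breaks the ties. Then $T=G^{-1}(T')$ almost surely, and in sample $j$ the variable $T'$ has density
$(dG_j/dG)\circ G^{-1}$. Replacing $T$ by $T'$ and $F_j$ by $F_j\circ G^{-1}$ changes neither the
test, nor $\rho$, nor the hypotheses of Theorem \ref{th:adapt}.

Let $t_q$ be the time of the first observation of frame $q$, and put
$$
u_q=\phi(F_1(t_q)),\qquad v_q=\phi(F_2(t_q)),\qquad q=1,\dots,Q.
$$
We extend $v$ by $v_q=-1$ for $q\le0$ and $v_q=3$ for $q>Q$. For a finite set $I$ of integers, let
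$\osc(I)=\max_Iv-\min_Iv$.

The first lemma shows that the frames are spread at least as densely as a multiple of $m\mu$.

\begin{lemma}
\label{lem:frames}
Let $e\ge0$ be a function on $(0,1)$ whose supremum and total variation are at most $10$, and let
$x=m\int e\,d\mu>0$. Then $\P\bigl\{\sum_{q=1}^Qe(t_q)<cx\bigr\}\le C/x$.
\end{lemma}

\noindent{\bf Proof.}
Divide $(0,1)$ into consecutive intervals $H_i$ of $\mu$-measure $512/m$ and a remainder of smaller
measure. With $e_i=\inf_{H_i}e$ we have $x\le512(\sum_ie_i+20)$. We may assume that $x$ is large,
so that $\sum_ie_i\ge cx$.

Divide $H_i$ into eight intervals of measure $64/m$. Call $H_i$ good if each odd-numbered one
contains an observation of sample 1, and each even-numbered one contains at least $2r$ observations
of sample 2. The eight counts are binomial, with means at least $64$ and $64r$ respectively. By
Chebyshev's inequality each is below half its mean with probability at most $1/16$. So $H_i$ is good
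with probability at least $1/2$.

The labels in a good interval contain two successive copies of the pattern of a frame. The first
suffices to complete the frame under construction, and the second then guarantees a frame inside
$H_i$. Therefore $\sum_qe(t_q)\ge\sum_ie_i1_{\{H_i\ {\rm good}\}}$. Nondecreasing functions of disjoint
sets of coordinates of two independent multinomial vectors have nonpositive covariance (Joag-Dev and
Proschan, 1983). So the last sum has variance at most $10\sum_ie_i$, while its mean is at least
$\frac12\sum_ie_i$. Chebyshev's inequality gives the result.\eop

\begin{lemma}
\label{lem:moments}
Let $x_q$, $q\in I$, be independent variables with values in $\{-1,0,1\}$. Put $a_q=Ex_q$,
$w_q=Ex_q^2$, $W_I=\sum_Iw_q$ and $M_I=E\{\Psi_I(x)+\Psi_I(-x)\}$, and let $M_I^+=\max(M_I,0)$.
\begin{enumerate}
\item[(i)] $M_I\ge-\max_I|a_q|$.
\item[(ii)] If all $a_q\ge0$ or all $a_q\le0$, then
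$M_I\ge(|I|-1)\bigl(\min_I|a_q|\bigr)\sum_I|a_q|\big/(2+W_I)$.
\item[(iii)] $\var\Psi_I(\pm x)\le C(1+M_I^+)$.
\item[(iv)] Changing one $x_q$ by one unit changes $\Psi_I(x)$ by at most $7/2$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Let $\Sigma=\sum_Ix_q$, $D=\sum_Ix_q^2$ and $D_{qq'}=D-x_q^2-x_{q'}^2$. If $D>0$, then
$\Psi_I(x)+\Psi_I(-x)=\Sigma^2/D-1=\sum_{q\ne q'}x_qx_{q'}/D$. Hence
$$
M_I=\sum_{q\ne q'}a_qa_{q'}\,E\frac1{2+D_{qq'}}\,,
$$
and (ii) follows from Jensen's inequality. Let $\pi_q(z)=1-w_q+w_qz$ and $\Pi=\prod_I\pi_q$. Writing
$1/(2+D_{qq'})=\int_0^1z^{1+D_{qq'}}dz$, we get
$$
M_I=\int_0^1z\,\Pi(z)\Bigl\{\Bigl(\sum_I\frac{a_q}{\pi_q(z)}\Bigr)^2
-\sum_I\frac{a_q^2}{\pi_q(z)^2}\Bigr\}\,dz .
$$
Since $z\le\pi_q(z)$ and $|a_q|\le w_q$, this is at least $-\max_I|a_q|\int_0^1\Pi'(z)\,dz$, which
gives (i).

If $y$ and $z$ are the numbers of positive and negative $x_q$, then
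$\Psi_I(x)=f(y,z)-\frac121_{\{D>0\}}$, where $f(y,z)=(y-z)_+^2/(y+z)$ and $f(0,0)=0$. Both partial
derivatives of $f$ are bounded in absolute value by $3|y-z|/(y+z)\le3$. This gives (iv). It also shows
that replacing a nonzero $x_q$ by zero changes $f$ by at most $6(|\Sigma|+1)/D$; for $D=1$ this is
obvious. The Efron--Stein inequality says that $\var f\le\sum_qE(f-f_q)^2$ for any variables $f_q$ that
are functions of the coordinates other than $x_q$. So
$$
\var f\le36\,E\bigl\{(|\Sigma|+1)^2D^{-1}1_{\{D>0\}}\bigr\}\le72(M_I+2).
$$
The same holds for $-x$, and (iii) follows.\eop

From now on, $a_q$, $w_q$, $W_I$ and $M_I$ refer to the case where, given the observation times, $x_q$
is the difference of two independent Bernoulli variables with means $F_1(t_q)$ and $F_2(t_q)$. Then
\begin{equation}
\label{trig}
\begin{split}
a_q&=F_1(t_q)-F_2(t_q)=\sin(u_q+v_q)\sin(u_q-v_q),\\
w_q&=\tfrac12\bigl\{\sin^2(u_q+v_q)+\sin^2(u_q-v_q)\bigr\}.
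\end{split}
\end{equation}
Let $K_\ell$ be the number of selected intervals of length $\ell$. The signal and the noise in $S$ are
measured by
$$
{\cal M}=\sum_{I\in{\cal I}}\omega_{|I|}M_I^+\qquad\mbox{and}\qquad
\Gamma=1+\sum_\ell\omega_\ell\sqrt{K_\ell}.
$$

\begin{lemma}
\label{lem:conditional}
Given the observation times and the pilots, the conditional probability of $\hat p>\alpha$ is at most
$C\alpha^{-1/2}\Gamma/{\cal M}$.
\end{lemma}

\noindent{\bf Proof.}
Under random signs each $\Psi_I$ has mean zero and variance at most $3/2$. Intervals of the same length
are disjoint and give independent terms. So $S^*$ has mean zero and standard deviation at most
$\sqrt3\,\Gamma$ under $\P^*$. By Chebyshev's inequality the test rejects if
$S\ge\sqrt{3/\alpha}\,\Gamma$.

The expectations below are conditional on the times and the pilots. Write each of the first four
indicators of frame $q$ as $1_{\{U\le F_j(T)\}}$, with independent uniform variables $U$, and replace $T$
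by $t_q$. Let $A^\circ$, $B^\circ$ and $S^\circ$ be the resulting versions of $A$, $B$ and $S$. The frames
occupy disjoint time intervals and $F_j$ is monotone. So, for each of the positions $2$, $3$ and $4$,
the expected number of changed indicators, summed over all frames, is at most one. A frame lies in at most
one selected interval of each length, and Lemma \ref{lem:moments}(iv) gives
$$
E|S-S^\circ|\le C\sum_\ell\omega_\ell\le C.
$$

The sequences $A^\circ$ and $B^\circ$ are independent and are distributed as $x$ and $-x$. Hence
$ES^\circ=\sum_{\cal I}\omega_{|I|}M_I$. By Lemma \ref{lem:moments}(ii), $M_I$ can be negative only if $a_q$
changes sign on $I$. In that case $\max_I|a_q|$ is at most the increase of $F_1(t_q)+F_2(t_q)$ over $I$. By
Lemma \ref{lem:moments}(i), the negative $M_I$ of a given length therefore add up to at least $-2$. So
$ES^\circ\ge{\cal M}-C$. By Lemma \ref{lem:moments}(iii) and the Cauchy--Schwarz inequality,
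$$
(\var S^\circ)^{1/2}\le C\sum_\ell\omega_\ell\Bigl(K_\ell+\sum_{I\in{\cal I},\,|I|=\ell}M_I^+\Bigr)^{1/2}
\le C\bigl(\Gamma+\sqrt{\cal M}\bigr).
$$

We may assume that ${\cal M}$ exceeds a large multiple of $\alpha^{-1/2}\Gamma$. Then $\hat p>\alpha$ implies
$|S-S^\circ|\ge{\cal M}/4$ or $|S^\circ-ES^\circ|\ge{\cal M}/4$. This has probability at most
$C/{\cal M}+C(\Gamma^2+{\cal M})/{\cal M}^2\le C\Gamma/{\cal M}$.\eop

Next we show that the pilots select few intervals, but rarely miss one near which $F_2$ is steep.

\begin{lemma}
\label{lem:selection}
Conditionally on the observation times, $E\Gamma\le C$. Moreover, if a dyadic interval
$I\subset\{1,\dots,Q\}$ satisfies $|I|\osc(7I)\ge y\tau$ with $y\ge2$, then the conditional probability of
$I\notin{\cal I}$ is at most $Cy^{-4}$.
\end{lemma}

\noindent{\bf Proof.}
Let $\bar\Delta$ be an average of $k$ independent Bernoulli variables and $p=E\bar\Delta$. By Theorem 1 of
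Hoeffding (1963), $\P\{\bar\Delta\ge z\}\le e^{-k\,{\rm KL}(z,p)}$ for $z>p$, and similarly for the lower
tail. Here ${\rm KL}$ is the Kullback--Leibler divergence of Bernoulli distributions. Jensen's inequality
gives
$$
{\rm KL}(z,p)\ge-2\log\cos\{\phi(z)-\phi(p)\}\ge\{\phi(z)-\phi(p)\}^2 .
$$
Hence $E\{\phi(\bar\Delta)-\phi(p)\}^4\le Ck^{-2}$.

Consider an interval $I$ of length $\ell<\ell_0$ with $I^-\cup I^+\subset\{1,\dots,Q\}$; all other intervals
are selected with certainty. Write the left side of (\ref{selection}) as $\theta_I+Z_I$, where
$\theta_I=\phi(E\bar\Delta_I^+)-\phi(E\bar\Delta_I^-)$. Each average has $rJ\ell\ge\ell\ell_0/\tau^2$ terms, so
\begin{equation}
\label{error}
\P\bigl\{|Z_I|\ge y\tau/(2\ell)\bigr\}\le Cy^{-4}(\ell/\ell_0)^2,\qquad y>0 .
\end{equation}
By monotonicity $\theta_I\ge\osc(7I)$. The second assertion follows, because $y-1\ge y/2$.

On the other hand, $\theta_I$ is at most the increase of $\phi\circ F_2$ over the time spanned by the frames
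in $I^-\cup7I\cup I^+$. The $\theta_I$ for a given length $\ell$ therefore add up to at most $(2J+7)\pi/2$, and
at most $CJ\ell/\tau$ of them exceed $\tau/(2\ell)$. Each of the other intervals is selected with probability
at most $C(\ell/\ell_0)^2$, by (\ref{error}) with $y=1$. At most $CJ$ intervals of length $\ell$ are selected
because they are near an end. So
$$
EK_\ell\le CJ+CJ\ell/\tau+C(m/\ell)(\ell/\ell_0)^2,\qquad\ell<\ell_0 .
$$
The definition of $\tau$ says that $\tau^5\ge m$ and $\tau^9\ge m^3/n$. Since $r\ge n/(2m)$, this gives
$J\le2\tau$ and
$$
\frac{J\ell_0}\tau\le\frac m{\tau^3}+\frac{m^2}{r\tau^7}\le3\tau^2 .
$$
Thus $EK_\ell\le C\tau+C\tau^2\ell/\ell_0$ for $\ell<\ell_0$. For all $\ell$ we have
$K_\ell\le m/\ell=\tau^2\ell_0/\ell$. Summing two geometric series, we get
$E\sum_\ell\sqrt{K_\ell}\le C\sqrt\tau\log m+C\tau\le C\tau$. Finally,
$\Gamma\le1+\tau^{-1}\sum_\ell\sqrt{K_\ell}+\sum_\ell\log^{-2}(m/\ell)$, and the last sum is bounded.\eop

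The following deterministic lemma is the main step. It uses the monotonicity of both $u$ and $v$ to show that
a fixed fraction of their distance is visible on intervals that can be recognized from $v$ alone.

\begin{lemma}
\label{lem:geometry}
There is an absolute constant $C_0$ with the following property. If
${\cal E}=\sum_{q=1}^Q(u_q-v_q)^2\ge C_0\tau$, then there is a family ${\cal J}$ of dyadic intervals in
$\{1,\dots,Q\}$, determined by $u$ and $v$, such that
$$
\sum_{I\in{\cal J}}M_I^+\ge c\,{\cal E}\qquad\mbox{and}\qquad
|I|\osc(7I)\ge c\,{\cal E}\quad\mbox{for all }I\in{\cal J}.
$$
\end{lemma}

\noindent{\bf Proof.}
Let $\eta\ge8\tau$ be a number to be chosen at the end. The constants do not depend on it.

\smallskip\noindent{\it Step 1: a partition.}
Call a dyadic interval $I$ \emph{quiet} if $|I|\osc(3I)\le\eta$. Dyadic subintervals of a quiet interval are
quiet. So are all intervals of length at most two, since $\osc\le4$. An interval that contains $1$ or $Q$
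has $\osc(3I)\ge1$, so it can be quiet only if $|I|\le\eta$. Hence the maximal quiet intervals that meet
$\{1,\dots,Q\}$ are disjoint and cover this set. Denote them by $I_1,\dots,I_k$, from left to right. They have
length at least two, $|I_1|$ and $|I_k|$ are at most $\eta$, and $I_1,\dots,I_{k-1}$ lie in $\{1,\dots,Q\}$. The
dyadic parent $P$ of $I_i$ is not quiet and $3P\subset7I_i$, so
\begin{equation}
\label{steep}
|I_i|\osc(7I_i)>\eta/2 .
\end{equation}

The lengths of neighbors differ by at most a factor two. For if $I$ and $I'$ are neighbors with
$|I'|\le|I|/4$, the parent $P$ of $I'$ is adjacent to $I$ and $3P\subset3I$. Then $P$ would be quiet.

For $i<k$ let $o_i=\osc(I_i\cup I_{i+1})$. The union $I_i\cup I_{i+1}$ lies in the triple of the longer of the
two intervals, so $\max\{|I_i|,|I_{i+1}|\}\,o_i\le\eta$. Since $\sum_io_i\le8$, we obtain
\begin{equation}
\label{residual}
\sum_{i<k}\max\{|I_i|,|I_{i+1}|\}\,o_i^2\le8\eta .
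\end{equation}

\smallskip\noindent{\it Step 2: intervals of constant sign.}
Let $z_q=u_q-v_q$. For $i<k$ put $\delta_i=\min_{I_i}|z_q|$ if $z$ has constant sign on $I_i$, and $\delta_i=0$
otherwise. Let $q\in I_i$ with $1<i<k-1$. Since $u$ is nondecreasing, $z_{q'}\ge z_q-o_i$ for every
$q'\in I_{i+1}$, and $z_{q'}\le z_q+o_{i-1}$ for every $q'\in I_{i-1}$. It follows that
$$
-\delta_{i-1}-o_{i-1}\le z_q\le\delta_{i+1}+o_i .
$$
The intervals $I_1$, $I_{k-1}$ and $I_k$ have total length at most $4\eta$, and $|z_q|\le\pi/2$. Using
(\ref{residual}) and the comparability of neighbors, we get ${\cal E}\le8\sum_{i<k}|I_i|\delta_i^2+C\eta$. By
(\ref{residual}) again, the terms with $\delta_i\le o_i$ can be absorbed in $C\eta$:
\begin{equation}
\label{energy}
{\cal E}\le8\sum_{i<k:\;\delta_i>o_i}|I_i|\delta_i^2+C\eta .
\end{equation}

\smallskip\noindent{\it Step 3: the signal on one interval.}
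Let $I=I_i$ occur in (\ref{energy}), and write $\ell=|I|$, $\delta=\delta_i$ and $\sigma=\sin(2v_{\min I})$. As
$u_q,v_q\in[0,\pi/2]$, we have $\sin(u_q+v_q)\ge|\sin z_q|\ge2|z_q|/\pi$. Since $\osc(I)<\delta\le|z_q|$, we
also have $|\sin(u_q+v_q)-\sigma|\le3|z_q|$ for $q\in I$. So $\sin(u_q+v_q)\asymp\sigma+|z_q|$, and (\ref{trig})
gives
$$
|a_q|\asymp|z_q|(\sigma+|z_q|),\qquad w_q\asymp(\sigma+|z_q|)^2,\qquad q\in I .
$$
In particular $|a_q|\ge c\delta(\sigma+\delta)$ and $|a_q|\ge cw_q\delta/(\sigma+\delta)$. With
Lemma \ref{lem:moments}(ii) and $\ell\ge2$ we obtain
\begin{equation}
\label{signal}
M_I\ge c\,\ell\delta^2\frac{W_I}{2+W_I}\,,\qquad W_I\ge c\,\ell(\sigma+\delta)^2 .
\end{equation}
Let ${\cal J}$ consist of the intervals in (\ref{energy}) with $W_I\ge1$. For these, $M_I\ge c\ell\delta^2$.

\smallskip\noindent{\it Step 4: intervals with $W_I<1$.}
By (\ref{signal}), each of the remaining intervals contributes at most $C$ to (\ref{energy}), and has
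$\sigma\le C\ell^{-1/2}$. We count them. Such an interval of length $\ell$ meets one of the sets
$$
\{1\le q\le Q:v_q\le C\ell^{-1/2}\},\qquad\{1\le q\le Q:v_q\ge\pi/2-C\ell^{-1/2}\}.
$$
These sets are intervals, on each of which $v$ increases by at most $C\ell^{-1/2}$. With at most $16$ exceptions
$7I$ is contained in one of them, and the values $\osc(7I)$ of the non-exceptional intervals add up to at most
$C\ell^{-1/2}$. By (\ref{steep}), the number of remaining intervals of length $\ell$ is therefore at most
$16+C\sqrt\ell/\eta$. It is also at most $m/\ell$. Since $\eta\ge\tau\ge m^{1/5}$, their total number is at most
$$
C\log m+C\sum_\ell\min\Bigl\{\frac{\sqrt\ell}\eta,\frac m\ell\Bigr\}
\le C\log m+C\Bigl(\frac m{\eta^2}\Bigr)^{1/3}\le C\eta .
$$

We have shown that ${\cal E}\le C'\sum_{\cal J}M_I^++C'\eta$ for an absolute constant $C'$. Take
$\eta={\cal E}/(2C')$, which is allowed if $C_0=16C'$. The lemma now follows from (\ref{steep}).\eop

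\noindent{\bf Proof of Theorem \ref{th:power}.}
Put $y=\rho^2/\rho_{m,n}^2=m\rho^2/\tau$. We may assume that $y$ exceeds a large constant. The function
$e=\{\phi(F_1)-\phi(F_2)\}^2$ is bounded by $\pi^2/4$ and has total variation at most $\pi^2$. By
Lemma \ref{lem:frames}, ${\cal E}\ge cy\tau$ outside an event of probability at most $C/y$.

Condition on observation times for which this holds, and take ${\cal J}$ from Lemma \ref{lem:geometry}. By
Lemma \ref{lem:selection}, each $I\in{\cal J}$ is missed with probability at most $Cy^{-4}$. By Markov's
inequality, the missed intervals carry more than half of $\sum_{\cal J}M_I^+$ with probability at most $Cy^{-4}$.
Otherwise ${\cal M}\ge cy$, since $\omega_\ell\ge1/\tau$. Lemma \ref{lem:conditional} and $E\Gamma\le C$ now give
$$
\P\{\hat p>\alpha\}\le Cy^{-1}+Cy^{-4}+C\alpha^{-1/2}y^{-1},
$$
which proves the theorem.\eop

\noindent{\bf Proof of Theorem \ref{th:adapt}.}
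Since $\tau^2\le m^{4/9}$, we have $mh\to\infty$. Apply Lemma \ref{lem:frames} with $e=1_{H_i}$, and let $c'\le1$
be its constant $c$. With probability at least $1-C/(mh)$, at least $c'mh$ consecutive frames have $t_q\in H_i$. By
Markov's inequality, the indices $i$ for which this holds carry at least half of $\sum_i\delta_i^2$, with
probability tending to one.

Let $\ell$ be the power of two in $(c'mh/4,c'mh/2]$. For large $m$ we have $\ell\ge\max(2,\ell_0)$. For each of
these indices $i$, the frames with $t_q\in H_i$ contain a dyadic interval $I$ of length $\ell$, which is selected.
By Lemma \ref{lem:moments}(ii) and $W_I\le\ell$, it has $M_I\ge\ell\delta_i^2/4$. As
$\omega_\ell\ge c\sqrt h/\log^2(2/h)$, we get ${\cal M}\to\infty$ in probability. Lemmas \ref{lem:conditional} and
\ref{lem:selection} complete the proof.\eop

The lower bounds have a common setting. We replace the sample sizes by independent Poisson variables with means
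$2m$ and $2n$. A test for the original problem can be applied to the first $m$ and $n$ observations, accepting if
there are too few. This lowers its rejection probabilities by at most $4/m$, so it suffices to treat the Poisson
model.

Divide $[0,1)$ into $k$ blocks of equal length, and put
$$
s=\frac1{4k},\qquad p_b=\frac14+(2b-1)s,\qquad b=1,\dots,k .
$$
Consider a right-continuous function which, on each block $b$, is nondecreasing with values in $[p_b-s,p_b+s]$. It
becomes a distribution function if we set it equal to $0$ on $(-\infty,0)$ and to $1$ on $[1,\infty)$.

The observations in different blocks form independent Poisson processes. Fix a block $b$. For $f=(f_1,f_2)$, let
$L_f$ be the likelihood ratio of its observations under $F_j=p_b+f_j$ with respect to $F_1=F_2=p_b$, and let $E_0$
denote expectation under the latter. For a single observation at time $t$ in sample $j$, the product of two such
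likelihood ratios has expectation $1+f_j(t)f_j'(t)/\{p_b(1-p_b)\}$. The exponential formula for Poisson processes
therefore gives
\begin{equation}
\label{kernel}
E_0L_fL_{f'}=e^{\langle f,f'\rangle},\qquad
\langle f,f'\rangle=\frac{2m\int f_1f_1'\,dG_1+2n\int f_2f_2'\,dG_2}{p_b(1-p_b)}\,,
\end{equation}
where $f'=(f_1',f_2')$ is a second pair and the integrals are over the block. Note that
$2s^2/\{p_b(1-p_b)\}\le k^{-2}$.

\medskip\noindent{\bf Proof of Theorem \ref{th:lower}.}
Let $y\ge1$ be a large constant. Divide each block into $R$ cells of equal length, where
$$
\begin{array}{lll}
k=\lceil ym^{2/5}\rceil,&R=1,&\mbox{if }n\ge m^{6/5},\\[1mm]
k=\lceil n^{1/3}\rceil,&R=\lceil ym^{2/3}n^{-5/9}\rceil,\quad&\mbox{if }n<m^{6/5}.
\end{array}
$$
In both cases
\begin{equation}
\label{choices}
k^3\ge m,\qquad\frac{m^2}{k^5R^3}\le y^{-3},\qquad k^2R\le8y^2\rho_{m,n}^{-2}.
\end{equation}

Draw $Z_b\in\{0,1\}$, $\xi_b\in\{1,\dots,R\}$ and $\zeta_b\in\{-1,1\}$ for each block, uniformly and independently.
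On cell $i$ of block $b$ let
$$
F_2=p_b+Z_b\,s\,{\rm sgn}(i-\xi_b),\qquad{\rm sgn}(0)=0 .
$$
Under the null prior we take $F_1=F_2$. Under the alternative prior we take
$F_1=F_2+Z_b\zeta_b\,s\,1_{\{i=\xi_b\}}$. All these functions are nondecreasing. With probability tending to one
$\sum_bZ_b\ge k/4$, and then under the alternative prior
\begin{equation}
\label{separation}
\int_0^1(F_1-F_2)^2\,dt=\frac{s^2}{kR}\sum_bZ_b\ge\frac1{64k^2R}\ge\frac{\rho_{m,n}^2}{512y^2}\,.
\end{equation}

Fix a block. Let $f_\xi$ be the pair whose components both equal $s\,{\rm sgn}(i-\xi)$ on cell $i$, and let
$e_\xi=(s1_{\{i=\xi\}},0)$. The likelihood ratios of the two mixtures on this block are
$$
\bar L_0=\tfrac12+\tfrac12E_\xi L_{f_\xi},\qquad
\bar L_1=\tfrac12+\tfrac12E_{\xi,\zeta}L_{f_\xi+\zeta e_\xi}.
$$
Since $\bar L_0\ge1/2$, formula (\ref{kernel}) shows that their chi-square divergence is at most
$$
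2E_0(\bar L_1-\bar L_0)^2=\tfrac12E_{\xi,\xi'}\bigl\{e^{\langle f_\xi,f_{\xi'}\rangle}V(\xi,\xi')\bigr\},
$$
where $(\xi',\zeta')$ is an independent copy of $(\xi,\zeta)$ and
$$
V(\xi,\xi')=E_{\zeta,\zeta'}\Bigl\{
e^{\zeta\langle e_\xi,f_{\xi'}\rangle+\zeta'\langle f_\xi,e_{\xi'}\rangle+\zeta\zeta'\langle e_\xi,e_{\xi'}\rangle}
-e^{\zeta\langle e_\xi,f_{\xi'}\rangle}-e^{\zeta'\langle f_\xi,e_{\xi'}\rangle}+1\Bigr\}.
$$

Let $\beta=\langle e_\xi,e_\xi\rangle$, so that $\beta\le m/(k^3R)\le1/R$. If $\xi=\xi'$, then
$\langle e_\xi,f_{\xi'}\rangle=0$ and $V=\cosh\beta-1\le\beta^2$. If $\xi\ne\xi'$, then
$\langle e_\xi,e_{\xi'}\rangle=0$ and the other two inner products are $\pm\beta$, so
$V=(\cosh\beta-1)^2\le\beta^2/R$. Furthermore $\langle f_\xi,f_{\xi'}\rangle\le2$: for $n\ge m^{6/5}$ we have
$f_\xi=0$, and otherwise the inner product is at most $N/k^3$. As $\xi=\xi'$ has probability $1/R$, the divergence
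for one block is at most $e^2\beta^2/R$.

The blocks are independent under both mixtures. By (\ref{choices}), the chi-square divergence for all the data is at
most $\exp(e^2y^{-3})-1$. Choose $y$ so large that the total variation distance of the mixtures is at most
$\varepsilon/2$. A test of level $\alpha$ then has average power at most $\alpha+\varepsilon/2$ under the
alternative prior. Since (\ref{separation}) holds with prior probability tending to one, the theorem follows.\eop

\noindent{\bf Proof of Theorem \ref{th:interval}.}
Choose an interval $[a,b)$ of positive $G_1$-measure which is so short that it contains at most one inspection of any
subject. Let $G^0$ be the distribution of that inspection time, given that there is one. It is continuous, and
$G_1\ge c'G^0$ as measures for some $c'>0$, because there are at most $K$ inspections.

Given a pair $(F_1,F_2)$, let $\tilde F_j$ equal $F_j\circ G^0$ on $[a,b)$, zero to the left of this interval and one
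to the right. Under $\tilde F_j$ the status at every inspection outside $[a,b)$ is known in advance. So the full record
of a subject can be simulated, without knowing $F_j$, from one current status observation $(T,\Delta)$ on $F_j$ with
uniform $T$. First decide whether there is an inspection in $[a,b)$. If so, give it the time $(G^0)^{-1}(T)$ and the
status $\Delta$. Then draw the other times from their conditional law.

A test based on all inspections thus yields a test as in Theorem \ref{th:lower}. The result follows, since
$\int(\tilde F_1-\tilde F_2)^2\,dG_1\ge c'\int_0^1(F_1-F_2)^2\,dt$.\eop

\noindent{\bf Proof of Theorem \ref{th:LR}.}
(i). Fix $j$ and let $p_F(t,\delta)=F(t)^\delta\{1-F(t)\}^{1-\delta}$. Let $h_j(F)$ be the Hellinger distance between
$p_F$ and $p_{F_j}$ when $T\sim G_j$, so that $h_j(F)^2\asymp\int\{\phi(F)-\phi(F_j)\}^2dG_j$. The monotone functions
with values in $[0,1]$ have $\eta$-bracketing entropy at most $C/\eta$ in $L_2$ of any probability measure (van der Vaart
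and Wellner, 1996, Theorem 2.7.5). Applied to $\sqrt F$ and $\sqrt{1-F}$, this gives the same bound for the $p_F$ in
Hellinger distance. Let $\psi_F=\log\{(p_F+p_{F_j})/(2p_{F_j})\}$. With this entropy bound, Theorem 3.4.4 of the same
book states that $E\psi_F\le-c'h_j(F)^2$ for an absolute constant $c'>0$, and that
$$
E\sup_{h_j(F)\le\eta}\Bigl|\sum_i\bigl\{\psi_F(T_i,\Delta_i)-E\psi_F\bigr\}\Bigr|\le C\sqrt{m\eta},
\qquad\eta\ge m^{-1/3},
$$
where the sum is over sample $j$. By concavity of the logarithm,
${\cal L}_j(F)-{\cal L}_j(F_j)\le2\sum_i\psi_F(T_i,\Delta_i)$. Put
$$
Y_j=\sup_F\bigl\{{\cal L}_j(F)-{\cal L}_j(F_j)+c'mh_j(F)^2\bigr\}.
$$
For $x\ge1$, apply Markov's inequality on the ball and the shells with outer radii $\eta_l=2^l\sqrt x\,m^{-1/3}$,
$l\ge0$. This gives
$$
\P\{Y_j>xm^{1/3}\}\le C\sum_{l\ge0}\frac{\sqrt{m\eta_l}}{m\eta_l^2}\le Cx^{-3/4}.
$$
Under the null hypothesis $\Lambda_N\le Y_1+Y_2$. In general
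$$
\Lambda_N\ge\inf_F\sum_j\{{\cal L}_j(F_j)-{\cal L}_j(F)\}\ge cNd^2-Y_1-Y_2 ,
$$
and (i) follows.

\smallskip
(ii). Let $\lambda=\lceil\log m\rceil$ and $k=\lceil(e^2m/\lambda)^{1/3}\rceil$. Let $G_1$ be uniform on the left halves of
the $k$ blocks and $G_2$ uniform on the right halves. On block $b$ put $F_1=p_b+s\theta_b$ and $F_2=p_b$, where
$|\theta_b|\le1$. If all $\theta_b\le0$, the function that equals $F_1$ on the left halves and $F_2$ on the right halves
is nondecreasing. The data then have a law that belongs to the null hypothesis.

By the extremal property of Chebyshev polynomials, every polynomial $P$ of degree at most $\lambda$ satisfies
$$
|P(\lambda^{-2})|\le\cosh\bigl\{\lambda\,{\rm arcosh}(1+2\lambda^{-2})\bigr\}\max_{[-1,0]}|P|\le4\max_{[-1,0]}|P| .
$$
The Hahn--Banach and Riesz theorems give a signed measure $\nu=\nu_+-\nu_-$ on $[-1,0]$, of total variation at most $4$,
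with $\int P\,d\nu=P(\lambda^{-2})$ for all these $P$. Add a unit mass at $\lambda^{-2}$ to $\nu_-$. The result has the
same moments as $\nu_+$, of orders $0$ to $\lambda$. After normalization we have probability measures $\nu_0$ on $[-1,0]$
and $\nu_1$ on $[-1,1]$, with equal moments up to order $\lambda$ and with $\nu_1\{\lambda^{-2}\}\ge1/4$.

Draw the $\theta_b$ independently from $\nu_0$, or from $\nu_1$. In (\ref{kernel}) the inner product is now
$\beta\theta\theta'$, with $\beta\le m/k^3\le\lambda e^{-2}$. So the likelihood ratios of the two mixtures on one block
satisfy
$$
E_0(\bar L_1-\bar L_0)^2=\sum_{l>\lambda}\frac{\beta^l}{l!}\Bigl\{\int\theta^l\,d(\nu_1-\nu_0)\Bigr\}^2
\le4\sum_{l>\lambda}e^{-l}\le\frac4m\,.
$$
The total variation distance for all the data is at most $k/\sqrt m$, which tends to zero.

Under $\nu_1$, at least $k/8$ blocks have $\theta_b=\lambda^{-2}$, with probability tending to one. On such a block
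$\phi(F_1)-\phi(F_2)\ge s\lambda^{-2}$. If $F$ is nondecreasing, its value at the midpoint shows that
$|\phi(F_j)-\phi(F)|\ge s\lambda^{-2}/2$ on the whole half carrying $G_j$, for $j=1$ or for $j=2$. Hence
$d\ge cs\lambda^{-2}\ge cN^{-1/3}(\log N)^{-5/3}$, and (ii) follows.

\smallskip
(iii). Let $\hat F_{Nj}$ maximize ${\cal L}_j$, and let $\hat F_N$ maximize ${\cal L}_1+{\cal L}_2$. Each term of
${\cal L}_j$ has second derivative at most $-1$ as a function of $F(T_i)$, and the maximization is over a convex set. So
$$
\Lambda_N\ge\frac m2\sum_j\int(\hat F_{Nj}-\hat F_N)^2\,d{\mathbb G}_{Nj}
\ge\frac m4\Bigl\{\sum_j\int|\hat F_{Nj}-\hat F_N|\,d{\mathbb G}_{Nj}\Bigr\}^2,
$$
where ${\mathbb G}_{Nj}$ is the empirical distribution of the times in sample $j$. The last integrands have total
variation at most $2$, so the expression in braces is at least
$\int_0^1|\hat F_{N1}-\hat F_{N2}|\,dt-O_p(N^{-1/2})$.

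Take $F_1(t)=F_2(t)=t$. For $t\in(0,1)$, $N^{1/3}\{\hat F_{Nj}(t)-t\}$ converges in distribution to a positive multiple of
a variable with Chernoff's density (Groeneboom and Wellner, 1992, p.~89). By independence,
$N^{1/3}\{\hat F_{N1}(t)-\hat F_{N2}(t)\}$ has a continuous limit distribution. By Fubini's theorem and dominated
convergence, the expected Lebesgue measure of the set where its absolute value is at most $\eta$ tends to zero, as
$N\to\infty$ and then $\eta\downarrow0$. Hence $\P\{\Lambda_N>c_\alpha N^{1/3}\}>\alpha$ for some $c_\alpha>0$ and all large
$N$. The critical value is therefore at least $c_\alpha N^{1/3}$.

Now take $F_1=1/2$ and $F_2=1/2+c_2N^{-1/3}$ on $[0,1)$, so that $\rho\ge c_2N^{-1/3}$. On each of its level sets
$\hat F_{Nj}$ is the average of the indicators. Therefore
$$
\Lambda_N\le\sum_j\{{\cal L}_j(\hat F_{Nj})-{\cal L}_j(F_1)\}
=\sum_j\sum_i{\rm KL}\bigl(\hat F_{Nj}(T_i),\tfrac12\bigr)
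\le4\sum_j\sum_i\bigl\{\hat F_{Nj}(T_i)-\tfrac12\bigr\}^2 .
$$
Order sample $j$ by time, and let ${\rm Av}(a,b)$ be the average of its indicators with ranks $a$ to $b$. By the max-min
formula of isotonic regression, the value of $\hat F_{Nj}$ at the $i$th time lies between $\min_{b\ge i}{\rm Av}(1,b)$ and
$\max_{a\le i}{\rm Av}(a,m)$. The indicators are i.i.d., so Doob's inequality for reversed martingales bounds its mean
squared error by $1/i+1/(m-i+1)$. Consequently $\Lambda_N\le4c_2^2N^{1/3}+O_p(\log N)$, and the power tends to zero if
$4c_2^2<c_\alpha$.\eop

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Andersen, P.K. and R{\o}nn, B.B. (1995). A nonparametric test for comparing two samples where all observations are
either left- or right-censored. {\it Biometrics} {\bf 51}, 323--329.
\item Bhattacharya, B.B. and Valiant, G. (2015). Testing closeness with unequal sized samples. arXiv:1504.04599.
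\item Chan, S.-O., Diakonikolas, I., Valiant, G. and Valiant, P. (2014). Optimal algorithms for testing closeness of
discrete distributions. {\it Proc.\ SODA 2014}. arXiv:1308.3946.
\item Diakonikolas, I. and Kane, D.M. (2016). A new approach for testing properties of discrete distributions.
{\it Proc.\ FOCS 2016}. arXiv:1601.05557.
\item Diakonikolas, I., Kane, D.M. and Nikishkin, V. (2015). Optimal algorithms and lower bounds for testing closeness of
structured distributions. {\it Proc.\ FOCS 2015}. arXiv:1508.05538.
\item Durot, C., Groeneboom, P. and Lopuha\"a, H.P. (2013). Testing equality of functions under monotonicity constraints.
{\it J.\ Nonparametr.\ Stat.} {\bf 25}, 939--970.
\item Groeneboom, P. (2012). Likelihood ratio type two-sample tests for current status data. {\it Scand.\ J.\ Statist.}
{\bf 39}, 645--662. arXiv:1102.4003.
\item Groeneboom, P. and Wellner, J.A. (1992). {\it Information Bounds and Nonparametric Maximum Likelihood Estimation}.
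Birkh\"auser, Basel.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables.
{\it J.\ Amer.\ Statist.\ Assoc.} {\bf 58}, 13--30.
\item Hore, R., Soloff, J.A., Barber, R.F. and Samworth, R.J. (2025). Testing conditional independence under isotonicity.
arXiv:2501.06133.
\item Ingster, Yu.I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I--III.
{\it Math.\ Methods Statist.} {\bf 2}.
\item Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables, with applications.
{\it Ann.\ Statist.} {\bf 11}, 286--295.
\item Juditsky, A. and Nemirovski, A. (2002). On nonparametric tests of positivity/monotonicity/convexity.
{\it Ann.\ Statist.} {\bf 30}, 498--527.
\item Lepski, O.V. and Spokoiny, V.G. (1999). Minimax nonparametric hypothesis testing: the case of an inhomogeneous
alternative. {\it Bernoulli} {\bf 5}, 333--358.
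\item Neuhaus, G. (1993). Conditional rank tests for the two-sample problem under random censorship.
{\it Ann.\ Statist.} {\bf 21}, 1760--1779.
\item Peto, R. and Peto, J. (1972). Asymptotically efficient rank invariant test procedures.
{\it J.\ Roy.\ Statist.\ Soc.\ Ser.\ A} {\bf 135}, 185--207.
\item Spokoiny, V.G. (1996). Adaptive hypothesis testing using wavelets. {\it Ann.\ Statist.} {\bf 24}, 2477--2498.
\item Sun, J. (2006). {\it The Statistical Analysis of Interval-censored Failure Time Data}. Springer, New York.
\item van der Vaart, A.W. and Wellner, J.A. (1996). {\it Weak Convergence and Empirical Processes}. Springer, New York.
\end{list}
\end{document}
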